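\documentclass[12pt]{amsart}
\usepackage{amssymb}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\F{{\mathbb F}}
\def\PP{{\mathbb P}}
\def\OO{{\mathcal O}}
\def\D{{\mathfrak D}}
\def\fA{{\mathfrak A}}
\def\fB{{\mathfrak B}}
\def\fP{{\mathfrak P}}
\def\fQ{{\mathfrak Q}}
\def\fa{{\mathfrak a}}
\def\fc{{\mathfrak c}}
\def\fl{{\mathfrak l}}
\def\fp{{\mathfrak p}}
\def\Gal{{\rm Gal}}

\newtheorem*{main}{Main Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\begin{document}

\title[Square roots of the different]{Canonical square roots of the
class of the different}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} Hecke proved that the different of a number field is
a square in the class group, and Emerton asked whether a square root
can be chosen canonically. We determine the degrees, and the abelian
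Galois groups, for which there is a choice compatible with
isomorphisms. We also show that no canonical set of square roots can
have bounded size. For imaginary cyclic quartic fields the problem
turns out to be equivalent to the negative Pell equation.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a number field, with ideal class group $C_K$, and let $F$
be a subfield of $K$. We write $\D_{K/F}$ for the different of $K/F$,
$\D_K$ for $\D_{K/\Q}$, and $[\fA]$ for the class of an ideal $\fA$.

The following result appears at the end of E.~Hecke's 1923 book
[5, \S 63].

\begin{theorem} The class $[\D_K]$ is a square in $C_K$.
\end{theorem}

By the transitivity of the different, it follows that the sets
$$
\Theta(K/F)=\{\theta\in C_K:\theta^2=[\D_{K/F}]\},\qquad
\Theta(K)=\Theta(K/\Q)
$$
are nonempty. M.~Emerton [4] asked whether $\Theta(K)$ has a canonical
element. At the very least, such an element should be preserved by
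isomorphisms. Accordingly, a {\it canonical root} on a family of
extensions $K/F$ will mean a choice of $\theta_{K/F}\in\Theta(K/F)$
for each member of the family, such that every isomorphism
$K\to K'$ taking $F$ onto $F'$ takes $\theta_{K/F}$ to
$\theta_{K'/F'}$. A canonical root exists if and only if, for each
member, the automorphisms of $K$ which preserve $F$ have a common
fixed point in $\Theta(K/F)$.

A reply to [4] shows, by means of one cyclic quartic field, that
there is no canonical root on the family of all number fields (see
Section 5). This does not decide in which degrees there is one. Nor
does it decide whether the ambiguity is bounded, for example whether
one could always single out a pair of roots. We settle both
questions.

\begin{main}
{\rm (a)} There is a canonical root on the number fields of degree
$n$ over $\Q$ if and only if $n$ is odd or $n=2$.

{\rm (b)} For no $n\geq 2$ is there a canonical root on the
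extensions of degree $n$ of imaginary quadratic fields.

{\rm (c)} For every finite group $G$, there are infinitely many
Galois extensions of number fields $K/k$ with group $G$ such that a
subgroup of $G$ has a fixed point in $\Theta(K)$ if and only if its
order is odd.
\end{main}

For $K$ as in (c), the size of every $G$-stable subset of $\Theta(K)$
is divisible by the order of a Sylow $2$-subgroup of $G$. Hence no
rule compatible with isomorphisms attaches to every number field a
nonempty set of roots of bounded size. Part (c) is best possible,
since a group of odd order always has a fixed point.

In Section 4 we turn to abelian fields. There is a canonical root on
the fields with a given abelian Galois group $G$ over $\Q$ exactly
when $4\nmid |G|$. Further, an imaginary cyclic field of degree
divisible by $4$ has a Galois-invariant root exactly when its maximal
real subfield has a unit of norm $-1$.

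\section{Preliminaries}

A prime ideal is called {\it odd} if it does not divide $2$. An
extension is called {\it unramified} if it is so at every place,
including the archimedean ones. We write $v_{\fp}$ for the normalized
valuation at a prime $\fp$, and $\Q$-conjugates of an element $x$ are
written $\sigma x$.

\begin{lemma}
{\rm (a)} If $H$ is a group of automorphisms of $K$ fixing $F$
pointwise, then $\Theta(K)$ and $\Theta(K/F)$ are isomorphic
$H$-sets.

{\rm (b)} If $[F:\Q]=2$, then $\Theta(K)=\Theta(K/F)$.
\end{lemma}
\begin{proof} We have $\D_K=\D_{K/F}\D_F$. For (a), multiply by the
image in $C_K$ of an element of $\Theta(F)$. For (b), note that the
different of a quadratic field is principal.
\end{proof}

\begin{lemma}
{\rm (a)} A group of automorphisms of $K$ of odd order has a fixed
point in $\Theta(K)$.

{\rm (b)} Let $K\subset L$ be Galois over $\Q$, with $e=[L:K]$ odd.
Then $\Gal(L/\Q)$ has a fixed point in $\Theta(L)$ if and only if
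$\Gal(K/\Q)$ has one in $\Theta(K)$.
\end{lemma}
\begin{proof} In a Galois extension, the exponent of a prime in the
different is $\sum_{i\geq 0}(|G_i|-1)$, where the $G_i$ are its
ramification groups [11, IV, \S 1]. So the different of a Galois
extension of odd degree is the square of an ideal $\fB$. This ideal
is stable under every automorphism which preserves the base field.
With Lemma 2.1, this proves (a).

In (b), write $\D_{L/K}=\fB^2$. An invariant element of $\Theta(K)$,
extended to $L$ and multiplied by $[\fB]$, is an invariant element of
$\Theta(L)$. Conversely, an invariant $\theta\in\Theta(L)$ gives the
invariant element
$N_{L/K}(\theta[\fB]^{-1})[\D_K]^{(1-e)/2}$ of $\Theta(K)$.
\end{proof}

We control invariant classes through the following step in
C.~Chevalley's proof of the ambiguous class number formula [2].

\begin{lemma} Let $K/F$ be cyclic, with group generated by $\sigma$.
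Assume that every unit of $F$ which is a norm from $K$ is the norm of
a unit. Then every ideal class of $K$ fixed by $\sigma$ contains an
ideal fixed by $\sigma$.
\end{lemma}
\begin{proof} If $\sigma\fA=x\fA$, then $N_{K/F}(x)$ is a unit.
Changing $x$ by a unit, we may assume that this norm is $1$. Then
$x=y/\sigma y$ by Hilbert's Theorem 90, and $y\fA$ is fixed.
\end{proof}

Now let $F$ be totally real and let $K=F(\sqrt\delta)$, where
$\delta$ is totally negative. Complex conjugation on $K$ is written
$x\mapsto\bar x$. The ideal $\D_{K/F}$ is generated by the elements
$y-\bar y$ with $y\in\OO_K$, all of which lie in $F\sqrt\delta$.
Therefore
\begin{equation}
\D_{K/F}=\sqrt\delta\;\fc^{-1}\OO_K
\end{equation}
for a unique fractional ideal $\fc$ of $F$. At a prime $\fp$ of $F$
which does not ramify in $K$, we have
$v_{\fp}(\fc)=v_{\fp}(\delta)/2$.

\begin{lemma} Assume that $\sqrt{-1}\notin K$, so that $K$ contains
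$2w$ roots of unity with $w$ odd. If $x\in K^*$ and $(\bar x)=(x)$,
then $\bar x^{\,w}=\pm x^w$. The sign is $+$ if $v_{\fP}(x)$ is even
at some odd prime $\fP$ of $K$ which ramifies over $F$.
\end{lemma}
\begin{proof} The unit $\bar x/x$ has absolute value $1$ under every
embedding, so it is a root of unity. If the sign is $-$, then
$x^w\in F^*\sqrt\delta$, and such an element has odd valuation at
every odd ramified prime.
\end{proof}

\section{Proof of the main theorem}

We first give a criterion for complex conjugation to move every root.

\begin{lemma} Let $F$, $K$ and $\fc$ be as in {\rm (1)}, and let
$\psi\colon C_F\to\{\pm1\}$ be a character. Assume that
\begin{enumerate}
\item[(i)] some odd prime of $F$ ramifies in $K$, and $\psi(\fp)=1$
for every prime $\fp$ which ramifies in $K$;
\item[(ii)] every unit of $F$ which is a norm from $K$ is a square;
\item[(iii)] $\psi(\fc)=-1$.
\end{enumerate}
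Then complex conjugation has no fixed point in $\Theta(K)$.
\end{lemma}
\begin{proof} Otherwise, by Lemma 2.1, it fixes some
$\theta\in\Theta(K/F)$. By (ii) and Lemma 2.3, $\theta=[\fA]$ with
$\bar\fA=\fA$. Thus $\fA$ is the product of an ideal of $F$ and some
ramified primes. By (i), $\fA^2=\fa\OO_K$ for an ideal $\fa$ of $F$
with $\psi(\fa)=1$. By (1), $\fa\fc\OO_K=(x)$ for some $x\in K^*$.

Since an odd prime ramifies, $K\neq F(\sqrt{-1})$. Moreover $x$ has
even valuation at that prime. Lemma 2.4 shows that $x^w\in F$, so
$(\fa\fc)^w$ is principal in $F$. As $w$ is odd, $\psi(\fc)=1$,
contrary to (iii).
\end{proof}

Let $F'/F$ be an unramified quadratic extension of a totally real
field, and let $\psi$ be the corresponding character of $C_F$. Call
$x\in F^*$ {\it admissible} if $v_{\fp}(x)$ is even at every prime
$\fp$ which is inert in $F'$. For such $x$, set
$$
\lambda(x)=\sum_{\fp\ {\rm inert\ in}\ F'}\frac{v_{\fp}(x)}{2}
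\ \in\ \Z/2\Z.
$$

\begin{lemma} Let $\Omega$ be the Galois closure of $F'$ over $\Q$.
Assume that
\begin{enumerate}
\item[(a)] the primes of $F$ above $2$ split in $F'$;
\item[(b)] some rational prime $p$ is admissible and has
$\lambda(p)=1$;
\item[(c)] a unit of $F$ which is a square in $\Omega$ is a square in
$F$.
\end{enumerate}
Let $b\in F^*$ be totally positive and admissible. Then there are
infinitely many squarefree integers $d<0$ such that complex
conjugation has no fixed point in $\Theta\big(F(\sqrt{bd})\big)$.
\end{lemma}
\begin{proof} Let $\varepsilon$ be a nonsquare unit of $F$. By (c)
and Chebotarev's theorem, infinitely many rational primes $\ell$
split completely in $\Omega$ and lie below a prime of $\Omega$ which
is inert in $\Omega(\sqrt\varepsilon)$. For such an $\ell$, all
primes of $F$ above $\ell$ split in $F'$, and $\varepsilon$ is a
quadratic nonresidue modulo one of them. Choose one such $\ell$,
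prime to $2$, $p$ and $b$, for each of the finitely many nontrivial
classes of units modulo squares. Let $t>1$ be the product of the
distinct primes chosen.

Let $\delta$ be $-bt$ or $-btp$, and put $K=F(\sqrt\delta)$. The
primes above $t$ ramify in $K$. A unit which is a nonresidue at an
odd ramified prime is not a local norm there, so condition (ii) of
Lemma 3.1 holds. A prime which is inert in $F'$ is odd by (a), and
$\delta$ is admissible, so this prime does not ramify in $K$. This
gives condition (i), and also the formula
$$
\psi(\fc)=(-1)^{\lambda(\delta)}.
$$
By (b), condition (iii) holds for one of the two values of $\delta$.
Since there are infinitely many choices for $t$, the lemma follows.
\end{proof}

\begin{lemma} For every $m\geq3$ there is a totally real field $F$ of
degree $m$, with an unramified quadratic extension $F'$, for which
{\rm (a)--(c)} of Lemma {\rm 3.2} hold.
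\end{lemma}
\begin{proof} We look for a prime $\ell$ and a polynomial
$$
f=X^m-a_1X^{m-1}+\dots+(-1)^{m-1}a_{m-1}X+(-1)^m\ell^2\in\Z[X]
$$
with the following properties.
\begin{enumerate}
\item[(i)] $f$ has $m$ distinct roots in $1+8\Z_2$.
\item[(ii)] $f$ is irreducible modulo $3$, and has an irreducible
factor of degree $m-1$ modulo $7$.
\item[(iii)] $f$ has $m-2$ distinct roots in $1+5\Z_5$, and its
remaining factor over $\Z_5$ is an Eisenstein polynomial in $X-2$.
\item[(iv)] $f$ has $m$ distinct positive real roots.
\item[(v)] $a_{m-1}$ is a quadratic nonresidue modulo $\ell$.
\end{enumerate}

At each of the primes $2,3,5,7$, the relevant condition is open and
is met by a monic polynomial whose roots have as product the square
of a unit. This is automatic at $2$ and $5$. At $3$, lift the minimal
polynomial of the square of a generator of $\F_{3^m}^*$. At $7$,
choose the linear factor suitably. Hence (i)--(iii) hold when
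$a_1,\dots,a_{m-1},\ell$ lie in certain residue classes modulo a
fixed integer $N$, the class of $\ell$ being invertible.

Next fix $m$ distinct positive real numbers with product $1$, and let
$c_j$ be their elementary symmetric functions. There is an $\eta>0$
such that (iv) holds if $|a_j\ell^{-2j/m}-c_j|<\eta$ for all $j<m$.
Take $\ell$ to be a large prime in its residue class. The interval
allowed for each $a_j$ then has length greater than $N$. Since
$m\geq3$, the interval allowed for $a_{m-1}$ has length greater than
$N\ell$. So $f$ exists.

Let $\alpha$ be a root of $f$, and put $F=\Q(\alpha)$ and
$F'=F(\sqrt\alpha)$. By (v), $0$ is a simple root of $f$ modulo
$\ell$. Hensel's lemma shows that $(\alpha)=\fl^2$ for a prime $\fl$
with $F_{\fl}=\Q_\ell$, and that $\ell^2/\alpha\equiv a_{m-1}$ modulo
$\fl$. With (i) and (iv), this shows that $F'/F$ is unramified, that
(a) holds, and that $\fl$ is inert in $F'$. In particular $\fl$ is
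not principal, so $\alpha$ is not a unit times a square.

By (iii), $5\OO_F=\fp^2\fp_1\cdots\fp_{m-2}$, where all these primes
have residue field $\F_5$. We have $\alpha\equiv2$ modulo $\fp$ and
$\alpha\equiv1$ modulo each $\fp_j$. So $\fp$ is inert in $F'$ and
the $\fp_j$ split. This proves (b) with $p=5$.

It remains to prove (c). The Galois group of $f$ is transitive, and
it contains an $(m-1)$-cycle by (ii) and a transposition by (iii).
Hence it is $S_m$. Let $U$ be the Galois group of $\Omega$ over the
splitting field of $f$. By Kummer theory $U$ is an $S_m$-submodule of
$\F_2^m$. Since $N_{F/\Q}(\alpha)$ is a square, $U$ consists of
vectors with coordinate sum $0$. A submodule containing a nonconstant
vector contains every vector with sum $0$. Thus either $|U|\leq2$, or
$U$ is the permutation module $\F_2^{m-1}$ for $S_{m-1}$. In both
cases its $S_{m-1}$-coinvariants have order at most $2$.

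Now $\Gal(\Omega/F)$ is an extension of $S_{m-1}$ by $U$, so it has
at most four characters with values $\pm1$. Therefore at most four
classes of $F^*/F^{*2}$ become trivial in $\Omega$. The classes of
$1,\alpha,\Delta,\alpha\Delta$ do so, where $\Delta$ is the
discriminant of $f$. By (iii), $\Delta$ and $\alpha\Delta$ have odd
valuation at $\fp_1$. So these four classes are distinct, and only
the first contains a unit.
\end{proof}

\begin{theorem} For every $m\geq2$ there is a totally real field $F$
of degree $m$ such that, for infinitely many squarefree integers
$d<0$, complex conjugation has no fixed point in
$\Theta\big(F(\sqrt d)\big)$. For $m=2$ one may take
$F=\Q(\sqrt{10})$ and $d=-5\ell$, where $\ell\equiv7\pmod{40}$ is
prime.
\end{theorem}
\begin{proof} For $m\geq3$, combine Lemmas 3.2 and 3.3, with $b=1$.

The field $F=\Q(\sqrt{10})$ has class number $2$, and
$5\OO_F=\fp^2$ with $\fp$ not principal. The unit $3+\sqrt{10}$ has
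norm $-1$, so totally positive units are squares. The prime $\ell$ is
inert in $F$, and $-5\ell\equiv1\pmod4$. Hence the only prime of $F$
which ramifies in $F(\sqrt{-5\ell})$ is the principal prime
$\ell\OO_F$, and $\fc=\fp$. Lemma 3.1 applies to the nontrivial
character of $C_F$.
\end{proof}

Parts (a) and (b) of the Main Theorem follow. The fields
$F(\sqrt d)$ of Theorem 3.4 exclude a canonical root in degree $2m$
over $\Q$. They have degree $m$ over $\Q(\sqrt d)$, which complex
conjugation preserves, so Lemma 2.1(b) gives (b). If $[K:\Q]$ is odd,
then so is the order of ${\rm Aut}(K)$, and Lemma 2.2(a) applies. If
$[K:\Q]=2$, the trivial class is a root.

\smallskip

For (c), we transplant the ramification of one quadratic example
into an extension with arbitrary Galois group. The tool is the next
lemma. It is a variant of a theorem of L.~Moret-Bailly [7], in which
a local behaviour is imposed at every place above a given one. Our
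obstruction is a matter of parity, so we need each local behaviour to
occur at exactly one place. The curve in the proof comes from the
Godeaux--Serre construction [10].

\begin{lemma} Let $k_0$ be a number field, let $\Gamma$ be a finite
group, and let
$\varphi_1,\dots,\varphi_s\colon\Gal(\bar k_0/k_0)\to\Gamma$ be
continuous homomorphisms. There is a finite set $S$ of places of
$k_0$, containing those at which some $\varphi_i$ ramifies, and there
are extensions $k/k_0$ of arbitrarily large finite degree, each with
a continuous {\rm surjection} $\varphi\colon\Gal(\bar k/k)\to\Gamma$,
such that the following holds.

For each $v\in S$ there are distinct places $w(1,v),\dots,w(s,v)$ of
$k$ above $v$, with completion $k_{0,v}$, such that the restriction
of $\varphi$ at $w(i,v)$ is conjugate to that of $\varphi_i$ at $v$.
At all other places of $k$, $\varphi$ is unramified.
\end{lemma}
\begin{proof} Let $W$ be the sum of three copies of the regular
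representation of $\Gamma$ over $k_0$. Put $P=\PP(W)$ and
$Y=P/\Gamma$. An eigenspace of a nontrivial element of $\Gamma$ has
dimension at most $\frac12\dim W$. So the open set $P^\circ$ on which
$\Gamma$ acts freely has a complement of codimension at least $2$.
Its image $Y^\circ$ is smooth, and $P^\circ\to Y^\circ$ is a
$\Gamma$-torsor.

The twist of $W$ by $\varphi_i$ is again a vector space, so rational
points are Zariski dense in the corresponding twist of $P^\circ$. We
may therefore choose distinct points $x_1,\dots,x_s\in Y^\circ(k_0)$
such that the fibre over $x_i$ is the torsor defined by $\varphi_i$.

Embed $Y$ in a projective space. The hypersurfaces of a large fixed
degree through the $x_i$ have no other base point, and their
differentials span the cotangent space at each $x_i$. By Bertini's
theorem, $\dim Y-1$ general ones cut out a smooth projective curve
$X\subset Y^\circ$ through the $x_i$. Its preimage $Z\subset P$ is
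\'etale over $X$, hence smooth. It is also a complete intersection
curve in $P$, hence geometrically connected.

The torsor $Z\to X$ is trivial over infinitely many closed points of
$X$. Indeed, let $u$ be a rational function on $Z$ which is not
constant and is fixed by no nontrivial element of $\Gamma$. For all
but finitely many $a\in k_0$, the fibre $u^{-1}(a)$ is disjoint from
its translates. A closed point of this fibre has trivial stabilizer
in $\Gamma$, so it has the same residue field as its image in $X$.

Add enough of these closed points to $x_1+\dots+x_s$ to obtain a
reduced divisor $D$ of large degree. By the Riemann--Roch theorem,
there is a morphism $t\colon X\to\PP^1$ whose fibre over $0$ is $D$.
The composite $Z\to\PP^1$ is then \'etale over a neighbourhood of
$0$.

Choose $S$, containing the archimedean places, so that $Z\to X$
extends to a $\Gamma$-torsor of projective schemes over the
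$S$-integers. By the valuative criterion of properness, the fibre of
$Z$ over any closed point of $X$ is unramified at the places not
above $S$.

Hilbert subsets of $k_0$ are dense in $\prod_{v\in S}k_{0,v}$ [3].
Hence there is an $a\in k_0$, as close to $0$ at the places of $S$ as
we wish, such that the fibre of $Z\to\PP^1$ over $a$ is the spectrum
of a field $M$. Then $t^{-1}(a)$ is the spectrum of $k=M^\Gamma$,
which has degree $\deg D$ over $k_0$, and $M/k$ defines $\varphi$.

For $v\in S$, the fibres of $Z$ over $a$ and over $0$ are
$\Gamma$-equivariantly isomorphic over $k_{0,v}$. (The scheme of such
isomorphisms is finite \'etale over a neighbourhood of $0$ and has a
rational point over $0$. Now apply the implicit function theorem.)
So the places of $k$ above $v$ correspond to the closed points of
$D\otimes k_{0,v}$. The point $x_i$ gives $w(i,v)$, and the
remaining places above $v$ split completely in $M$.
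\end{proof}

We now prove part (c). In view of Lemma 2.2(a), it amounts to the
following statement.

\begin{theorem} For every finite group $G$ there are Galois
extensions $K/k$ with group $G$, and with $[k:\Q]$ arbitrarily large,
such that no involution of $G$ has a fixed point in $\Theta(K)$.
\end{theorem}
\begin{proof} In this proof class groups are written additively. Put
$k_0=\Q(\sqrt{10})$ and $K_0=k_0(\sqrt{-35})$. Let $H_0$ be the
Hilbert class field of $K_0$ and let $\Gamma_0=\Gal(H_0/k_0)$. We
identify $C_{K_0}$ with the subgroup $A_0=\Gal(H_0/K_0)$ of index
$2$, and we put $h=|A_0|$. By Theorem 3.4 and Lemma 2.1, the class
$d_0=[\D_{K_0/k_0}]$ is not twice an element of $A_0$ fixed by
$\Gamma_0$.

Let $z_1,\dots,z_s$ be the involutions of $G$, and for each $i$ let
$(\Gamma_i,A_i,d_i)$ be a copy of $(\Gamma_0,A_0,d_0)$. Consider the
free product
$$
\Pi=G*\Gamma_1*\dots*\Gamma_s .
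$$
Map it onto $G$ by the identity on $G$ and by the surjections
$\Gamma_i\to\langle z_i\rangle$ with kernel $A_i$. Let $R$ be the
kernel of $\Pi\to G$. By Kurosh's subgroup theorem, $R$ is the free
product of a free group of finite rank and of conjugates of the
$A_i$, one for each coset in $G/\langle z_i\rangle$. So $B=R^{\rm ab}$
is a finitely generated $G$-module with torsion submodule
$$
T=\bigoplus_{i=1}^s\ \bigoplus_{g\in G/\langle z_i\rangle}gA_i .
$$
Since $hT=0$, we have $T\cap hB=0$.

Put $A=B/2hB$, and let $\Gamma$ be the quotient of $\Pi$ by the
kernel of $R\to A$. It is a finite extension of $G$ by $A$. Each
$\Gamma_i$ embeds in $\Gamma$ and meets $A$ in $A_i$. Apply Lemma 3.5
to the homomorphisms
$$
\varphi_i\colon\Gal(\bar k_0/k_0)\to\Gamma_0\cong\Gamma_i\subset\Gamma .
$$
We obtain an extension $M/k$ with group $\Gamma$. Put $K=M^A$, so
that $\Gal(K/k)=G$. Every nontrivial inertia group of $M/k$ is
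conjugate to a copy of an inertia group of $H_0/k_0$, and therefore
meets $A$ trivially. Thus $M/K$ is unramified, and we have a
$G$-equivariant Artin map $C_K\to A$.

We compute the image of $[\D_{K/k}]$. The primes of $k$ which ramify
in $K$ are the $w(i,v)$ for which $v$ ramifies in $K_0$. Fix such a
pair, and let $\fP$ be the prime of $K_0$ above $v$. For a suitable
prime of $M$ above $w(i,v)$, the completion of the tower $M/K/k$ is
identified with a completion of $H_0/K_0/k_0$, compatibly with
$\Gamma_0\cong\Gamma_i$. Let $\fQ$ be the prime of $K$ below it. Then
$\fQ$ has stabilizer $\langle z_i\rangle$ in $G$. Its exponent in
$\D_{K/k}$ is that of $\fP$ in $\D_{K_0/k_0}$, and its Artin symbol is
the copy of $[\fP]$ in $A_i$. Summing over all pairs $(i,v)$ and all
conjugates of $\fQ$, we find that $[\D_{K/k}]$ maps to the class of
$$
d=\sum_{i=1}^s\ \sum_{g\in G/\langle z_i\rangle}g\,d_i\ \in\ T .
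$$

Suppose that $z_i$ has a fixed point in $\Theta(K)$. By Lemma 2.1 it
has one in $\Theta(K/k)$. Its image in $A$ lifts to an element
$b\in B$ such that
$$
2b=d+2hb_1,\qquad (z_i-1)b\in 2hB
$$
for some $b_1\in B$. The element $b'=b-hb_1$ satisfies $2b'=d$, so it
lies in $T$. Moreover $(z_i-1)b'\in T\cap hB=0$. The component of
$b'$ in the summand $A_i$ is therefore fixed by $z_i$, and twice this
component is $d_i$. This contradicts the property of $d_0$ stated
above.
\end{proof}

\section{Abelian fields}

In this section $K$ is Galois over $\Q$, and an {\it invariant root}
is an element of $\Theta(K)$ fixed by $\Gal(K/\Q)$. For imaginary
cyclic fields there is an exact criterion.

\begin{theorem} Let $K$ be an imaginary cyclic field of degree $n$
divisible by $4$, and let $F$ be its maximal real subfield. Then $K$
has an invariant root if and only if $F$ has a unit $u$ with
$N_{F/\Q}(u)=-1$.
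\end{theorem}
\begin{proof} Write $K=F(\sqrt\delta)$, and let $\sigma$ generate
$\Gal(K/\Q)$. Then $\sigma^{n/2}$ is complex conjugation. Norms from
$K^*$ to $\Q$ are positive, so Lemma 2.3 applies to $K/\Q$. Hence an
invariant root exists if and only if $\D_K$ is the product of the
square of an ideal and a principal ideal $(x)$ fixed by $\sigma$.

At primes with odd ramification index over $\Q$, the parity of the
valuation of $x$ can be adjusted by a rational factor. The other
primes are those which ramify over $F$, since $\Gal(K/\Q)$ has only
one involution. At these primes every ideal of $F$ has even
valuation. By (1), an invariant root therefore exists if and only if
there is an $x\in K^*$ such that
\begin{equation}
(\sigma x)=(x),\qquad
v_{\fP}(x)\equiv v_{\fP}(\sqrt\delta)\pmod 2
\end{equation}
for every prime $\fP$ which ramifies over $F$.

The element $\beta=\sigma(\sqrt\delta)/\sqrt\delta$ lies in $F$ and
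has norm $-1$ to $\Q$. If $u$ is a unit of norm $-1$, then
$u/\beta=\sigma y/y$ for some $y\in F^*$, and $x=y\sqrt\delta$
satisfies (2).

Conversely, let $x$ satisfy (2). The quadratic subfield of $K$ is
real, so $\sqrt{-1}\notin K$. By Lemma 2.4 we may replace $x$ by an
odd power and assume that $\bar x=\pm x$. If $\bar x=-x$, then
$\sigma x/x$ is a unit of $F$ with norm $\bar x/x=-1$.

If $\bar x=x$, then (2) shows that no odd prime ramifies in $K/F$.
So odd primes have odd ramification index in $K/\Q$, and the largest
subfield $F_2$ of $F$ of $2$-power degree ramifies only at $2$. By
the Kronecker--Weber theorem, $F_2=\Q(\eta_j)$ for some $j\geq3$,
where $\eta_j=2\cos(2\pi/2^j)$. The identity
$$
(1+\eta_j)(1-\eta_j)=-(1+\eta_{j-1})
$$
shows by induction that $1+\eta_j$ has norm $-1$ from $F_2$ to $\Q$.
Since $[F:F_2]$ is odd, it also has norm $-1$ from $F$.
\end{proof}

Assume now that $n=4$. Let $\mathcal P$ be the set of squarefree
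integers $D>1$ with no prime factor congruent to $3$ modulo $4$. If
$D\in\mathcal P$ and $D=r^2+s^2$, then
$\Q\big(\sqrt{-D-r\sqrt D}\,\big)$ is an imaginary cyclic quartic
field containing $\sqrt D$. P.~Koymans and C.~Pagano [6], proving a
conjecture of Stevenhagen, showed that $x^2-Dy^2=-1$ has no integral
solution for a subset of $\mathcal P$ of relative density
$$
\kappa=\prod_{j\geq 1\ {\rm odd}}(1-2^{-j})=0.4194\ldots
$$
The equation is soluble exactly when $\Q(\sqrt D)$ has a unit of norm
$-1$. We obtain the following.

\begin{corollary} Let $D\in\mathcal P$. An imaginary cyclic quartic
field containing $\sqrt D$ has an invariant root if and only if
$x^2-Dy^2=-1$ is soluble in integers. The $D$ for which these fields
have no invariant root have density $\kappa$ in $\mathcal P$.\qed
\end{corollary}

For example, $\Q\big(\sqrt{-34-5\sqrt{34}}\,\big)$ has no invariant
root, because the fundamental unit $35+6\sqrt{34}$ has norm $1$.

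\smallskip

Groups with more than one central involution are treated by twisting.

\begin{lemma} Let $G$ be the Galois group of a totally real Galois
extension $K_0/\Q$, and assume that the centre of $G$ contains two
distinct involutions $y,z$. Then infinitely many extensions of $\Q$
with group $G$ have no invariant root.
\end{lemma}
\begin{proof} Let $E$ be the fixed field of $\langle y,z\rangle$.
Write $K_0=E(\sqrt a,\sqrt b)$, where $z$ fixes $\sqrt a$ and $y$
fixes $\sqrt b$. Let $\Sigma$ be the set of places of $E$ above $2$,
$\infty$ and the primes which ramify in $K_0$. The elements $a$ and
$b$ are totally positive and have even valuation outside $\Sigma$.
Fix a modulus $\mathfrak m$ supported on $\Sigma$ such that elements
congruent to $1$ modulo $\mathfrak m$ are squares at every place of
$\Sigma$.

Choose a prime element $\pi\equiv1$ modulo $\mathfrak m$ whose norm
is a rational prime $q$. Each quadratic subextension of
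$E\big(\sqrt{\sigma\pi}:\sigma\in\Gal(E/\Q)\big)/E$ ramifies above
$q$, so this extension is linearly disjoint from the ray class field
modulo $\mathfrak m$. By Chebotarev's theorem, there is a prime
element $\pi'\equiv1$ modulo $\mathfrak m$, of prime norm $p\neq q$,
such that $\sigma\pi$ is a nonresidue modulo $\pi'$ exactly when
$\sigma=1$. By conjugation and quadratic reciprocity,
\begin{equation}
\left(\frac{\sigma\pi}{\tau\pi'}\right)=
\left(\frac{\tau\pi'}{\sigma\pi}\right)=
\begin{cases}-1&\text{if }\sigma=\tau,\\
\phantom{-}1&\text{otherwise.}\end{cases}
\end{equation}

The field $F=E(\sqrt{apq})$ is totally real and Galois over $\Q$. In
it we have $(\sigma\pi)=\fQ_\sigma^2$ and $(\tau\pi')=\fP_\tau^2$,
with $\fQ_\sigma$ and $\fP_\tau$ prime. Hence the extensions
$F(\sqrt{\sigma\pi})$ and $F(\sqrt{\tau\pi'})$ of $F$ are unramified,
and the places above $\Sigma$ split in them.

We apply Lemma 3.2 to $F'=F(\sqrt\pi)$. Condition (a) holds and $b$
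is admissible. We have $p\OO_F=\prod_\tau\fP_\tau^2$, and by (3)
exactly one $\fP_\tau$ is inert in $F'$. This gives (b).

The field $\Omega$ is generated over $F$ by the $\sqrt{\sigma\pi}$.
So a nonsquare unit of $F$ which is a square in $\Omega$ would equal
a square times $\prod_{\sigma\in J}\sigma\pi$, for some nonempty set
$J$. Then $\prod_{\sigma\in J}\fQ_\sigma$ would be principal. But by
(3), its Artin symbol in $F(\sqrt{\tau\pi'})$ is nontrivial for
$\tau\in J$. This proves (c).

Thus $K=E(\sqrt{apq},\sqrt{bd})$ has no root fixed by complex
conjugation, for infinitely many squarefree $d<0$. Let $\chi_c$ be
the character with values in $\Z/2\Z$ attached to $\Q(\sqrt c)$, and
let $\varphi_0\colon\Gal(\bar\Q/\Q)\to G$ define $K_0$. Since $y$ and
$z$ are central, $\varphi_0\,y^{\chi_{pq}}z^{\chi_d}$ is a
homomorphism, and its kernel has fixed field $K$. As $[K:E]=4$, this
homomorphism is onto $G$.
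\end{proof}

\begin{theorem} Let $G$ be a finite abelian group. If $4\nmid|G|$,
every extension of $\Q$ with group $G$ has an invariant root. If
$4$ divides $|G|$, infinitely many have none.
\end{theorem}
\begin{proof} By Lemma 2.2(b) we may assume that $G$ is a $2$-group.
If $|G|\leq2$, the different is principal. If $G$ is not cyclic,
Lemma 4.3 applies.

Let $G$ be cyclic of order $2^a\geq4$, and fix a prime
$p\equiv1\pmod{2^{a+1}}$. Since $\sqrt[4]p$ lies in no cyclotomic
field, there are infinitely many primes $q\equiv1\pmod{2^{a+1}p}$
modulo which $p$ is not a fourth power. For these, $(p/q)=1$ and the
quartic symbols $(p/q)_4$ and $(q/p)_4$ differ. By a theorem of
A.~Scholz [9], these two conditions on primes
$p\equiv q\equiv1\pmod4$ imply that $\Q(\sqrt{pq})$ has no unit of
norm $-1$.

Multiply two Dirichlet characters of order $2^a$, of conductors $p$
and $q$, by the quadratic character of conductor $4$. The product is
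odd and has order $2^a$. It defines an imaginary cyclic field whose
maximal real subfield contains $\sqrt{pq}$, and so has no unit of
norm $-1$. Theorem 4.1 completes the proof.
\end{proof}

\section{Concluding remarks}

The closest earlier result known to us is the reply to [4] mentioned
in the Introduction, which we cite from memory. It combines genus
theory with a class group computation to exhibit a real cyclic
quartic field with no invariant root. The idea of testing canonicity
against automorphisms, and the failure in degree $4$, belong to that
discussion.

A.~Swaminathan [12] observes that, when $\OO_K$ is defined by a
binary form of even degree, the form supplies a natural root, and
that odd degree is more delicate. Our positive result in odd degree
involves one arbitrary choice for each isomorphism class of fields.
Part (b) of the Main Theorem shows that it cannot come from a
construction which works uniformly over all base fields.

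Roots of the different are the analogues of theta characteristics.
For another topological analogue of Theorem 1.1, see W.~Sawin and
M.~Shusterman [8]. M.~Atiyah [1] proved that every automorphism of a
compact Riemann surface fixes a theta characteristic. By Theorem 3.6,
the corresponding statement for number fields fails for automorphisms
of every even order.

Finally, Lemma 2.2(b) shows that the first half of Theorem 4.4 holds
for every finite group, since a group of order $2$ modulo $4$ has a
subgroup of index $2$. We have not proved the second half for
nonabelian groups over $\Q$, apart from those reached by Lemmas
2.2(b) and 4.3.

\end{document}
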